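\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\title{Rigidity of quasi-Einstein metrics: The almost incompressible case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a closed quasi-Einstein manifold $(M^n,g,X)$, the field $X$ is Killing if it is divergence-free. For general nongradient $X$, a Killing field is known to exist when $m\ge2$ or $m\le 2-n$. We prove that for every $m>0$, and in particular throughout the interval $0<m<2$, an exact Killing field exists as soon as the divergence of a nongradient $X$ is small. If $m>1$ or $\lambda\le0$, the threshold depends only on $n$, $m$ and a lower bound for $\lambda\,\mathrm{diam}^2$. No bound on the curvature, the volume or the size of $X$ is required. In the remaining case we assume a bound on sectional curvature.
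\end{abstract}

\maketitle

\section{Introduction}

\noindent The Einstein equation $\ric=\lambda g$ has a much studied extension in which the metric is coupled to a vector field $X$, which we identify with its dual 1-form. This is the \emph{quasi-Einstein equation}
\begin{equation}\label{QE}
\ric+\frac12\pounds_Xg-\frac1mX\otimes X=\lambda g,
\end{equation}
where $m\neq0$ and $\lambda$ are constants. Solutions with $X$ a gradient and $m$ a positive integer arise from Einstein warped products \cite{KK}. Solutions with $m=2$ describe the horizons of extreme black holes, and there $X$ need not be a gradient.

A central question is whether a nongradient solution on a closed manifold $M^n$ must have a continuous symmetry. Bahuaud, Gunasekaran, Kunduri and Woolgar \cite[Theorem 1.1]{BGKW} proved that in the \emph{incompressible} case $\dv X=0$, with $m\ne-2$, the field $X$ is itself Killing. The same holds for $m=-2$, and also when the scalar curvature is constant. These results are due to Ghosh, Cochran and Costa-Filho; see \cite{Cochran} and the account in \cite{dCC}.

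In general one needs a different candidate, introduced by Dunajski and Lucietti \cite{DL} for $m=2$ and adapted to other $m$ in \cite{Cochran,CD}. There is a unique positive function $\Psi$ of average $1$ with $\Delta\Psi+\dv(\Psi X)=0$ (see \cite{DL}). Set
\begin{equation}\label{Kdef}
K:=\frac1m\Psi^{2/m}\left(X+\nabla\log\Psi\right).
\end{equation}
This field vanishes identically exactly when $X$ is a gradient, and it equals $X/m$ when $\dv X=0$. Extending \cite{DL}, Colling and Dunajski \cite[Theorem 1.1]{CD} proved that $K$ is Killing and commutes with $X$ whenever $m\ge2$ or $m\le2-n$. Between these values their integral identity has no sign. Wang \cite{Wang} has obtained quantitative rigidity for negative $m$ and $\lambda$ in dimensions 3 and 4, where the conclusion is that $X$ is small or zero.

Our main theorem replaces incompressibility by an open condition. Its new content lies in the interval $0<m<2$. Throughout, $M$ is closed and connected, and $D$ is its diameter.

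\begin{theorem}\label{T1}
Given $n\ge2$, $m>0$ and $L\ge0$, there is an $\epsilon=\epsilon(n,m,L)>0$ with the following property. Let $(M^n,g,X)$ obey \eqref{QE} with $\lambda D^2\ge-L$, and suppose that $m>1$ or $\lambda\le0$. If
\begin{equation}\label{small}
D^2\sup_M|\dv X|\le\epsilon,
\end{equation}
then $\pounds_Kg=0$ and $[K,X]=0$.
\end{theorem}

For $\lambda\ge0$ the threshold thus depends on $n$ and $m$ alone. The remaining positive values of $m$ are covered at the cost of a curvature bound. Collapse is still allowed.

\begin{theorem}\label{T2}
Given $n\ge2$, $0<m\le1$ and $L\ge0$, there is an $\epsilon=\epsilon(n,m,L)>0$ such that every solution $(M^n,g,X)$ of \eqref{QE} with $\lambda>0$, $D^2|\sec|\le L$ and \eqref{small} obeys $\pounds_Kg=0$ and $[K,X]=0$.
\end{theorem}

\begin{remark}
One cannot conclude that $X$ is Killing. The axisymmetric solutions on ${\mathbb S}^2$ found in \cite{CDKL} come arbitrarily close to the round metric with $X=0$, and their $X$ is not Killing. We do not settle whether \eqref{small} can be dropped for a given $m\in(0,2)$, nor whether the curvature bound in Theorem \ref{T2} is needed.
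\end{remark}

We list three consequences.

\begin{corollary}\label{C1}
Let $(M,g_0,X_0)$ be an incompressible solution with $m>0$. Then $K$ is Killing for every solution $(g,X)$ with the same $m$ that is sufficiently $C^2$-close to $(g_0,X_0)$.
\end{corollary}

\begin{corollary}\label{C2}
Under the assumptions of either theorem, $X$ is a gradient or $M$ has an effective circle action preserving $g$ and $X$. In particular, if $M$ is oriented with positive simplicial volume and $\lambda\le0$, then $X=0$.
\end{corollary}

\begin{corollary}\label{C3}
Given $n\ge2$, $m>0$ and $L\ge0$, there is an $\epsilon>0$ such that $K$ is Killing for every solution with $D^2|\sec|\le L$ whose scalar curvature obeys $D^2\osc R\le\epsilon$.
\end{corollary}

The proofs start from the following identity, in which $S:=\frac12\pounds_Kg$ and $\phi:=\frac1mK(\log\Psi)$.

\begin{proposition}[Colling and Dunajski \cite{CD}]\label{P1}
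Every solution of \eqref{QE} obeys
\begin{equation}\label{CDid}
\int_M\left(|S|^2-(2-m)\phi^2\right)\Psi^{1-2/m}\,d\mathrm{vol}=0 .
\end{equation}
\end{proposition}

We show that the contracted Bianchi identity forces $\|S\|^2\ge(\kappa-o(1))\|\phi\|^2$ as $\dv X\to0$. Here $\kappa=4$ if $\lambda\le0$, $\kappa=1$ if $\lambda>0$ and $m>1$, and $\kappa=2$ under a curvature bound. In each case $\kappa>2-m$, so $\phi$ and $S$ vanish. The lower bound comes from pairing $S$ with a modified Hessian, an idea borrowed from the almost-Schur lemma of De Lellis and Topping \cite{DT}. For $m\le1$, eigenvalues of the Laplacian below $2\lambda$ call for a further test tensor built from $dX$.

Subsection \ref{s21} fixes notation and states the analytic estimates, which are proved in the Appendix. Subsection \ref{s22} derives the exact identities. The theorems and corollaries are proved in subsection \ref{s23}.

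\section{The proofs of the results}

\noindent In view of \cite{CD}, the theorems need only be proved for $0<m<2$.

\subsection{Preliminaries}\label{s21}

A dot denotes full contraction of tensors. We write $\alpha\odot\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$, $T(Z)=T(Z,\cdot)$ and $(\dv T)_j=\nabla^iT_{ij}$. Put
\[
Y=X/m,\quad \theta=\dv Y,\quad \sigma=\tfrac12\pounds_Yg,\quad F_{ij}=\nabla_iY_j-\nabla_jY_i ,
\]
so that \eqref{QE} reads $\ric=\lambda g-m(\sigma-Y\otimes Y)$. Next put
\[
u=\Psi^{1/m},\quad \ell=\log u,\quad p=d\ell,\quad V=Y+p .
\]
Then $K=u^2V$, $\phi=K\ell$ and $F=dV$.

Let $\mu$ be the Riemannian measure normalized to have mass $1$, and let $\nu=\Psi\mu$ and $\omega=u^{-2}\nu$. For a measure $\rho=e^f\mu$ write $\dv_\rho=e^{-f}\dv(e^f\,\cdot\,)$ and $\Delta_\rho=\dv_\rho\nabla$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\nu)$, and means are taken with respect to $\nu$. The equation for $\Psi$ has the three equivalent forms
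\[
\dv_\nu V=0,\qquad \dv_\omega K=0,\qquad \tr S=(2-m)\phi .
\]
We also use the operator $\mathcal L=u^2\Delta_\nu=\dv_\omega(u^2\nabla\,\cdot\,)$ and the quantities
\begin{equation}\label{defs}
\begin{gathered}
\tau=S-\phi g,\qquad \zeta=K\cdot V,\qquad G=\tau\cdot S=|S|^2-(2-m)\phi^2,\\
2A=\mathcal L\ell+\lambda u^2-2\zeta-m\phi .
\end{gathered}
\end{equation}
When $K$ is Killing, $A$ is the constant considered in \cite{CD}. Since $\pounds_K(u^{-2}g)=2u^{-2}\tau$ and $K$ preserves $\omega$, we have
\begin{equation}\label{lie}
\begin{gathered}
\pounds_KV^\flat=2\tau(V),\qquad K\zeta=2\tau(V,K),\\
K(\mathcal Lf)=\mathcal L(Kf)-2\dv_\omega\left(u^2\tau(\nabla f)\right).
\end{gathered}
\end{equation}

The operator $\Delta_X:=\Delta-X=\Delta_\nu-mV$ has adjoint $\Delta_\nu+mV$ in $L^2(\nu)$. By \eqref{QE}, its Bochner formula is
\begin{equation}\label{boch}
\tfrac12\Delta_X|\nabla f|^2=|\hess f|^2+\nabla f\cdot\nabla\Delta_Xf+\lambda|\nabla f|^2+m(Yf)^2 .
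\end{equation}
Below, $N=n+m$. Constants $C$, and those implied by $O(\cdot)$, depend only on $n$, $m$ and $L$. In particular they do not depend on the size of $X$.

\begin{lemma}\label{LA}
Let $D=1$ and $\lambda\ge-L$. Then $\lambda\le C$, and the following hold for smooth functions.
\begin{itemize}
\item[i)] $\|f\|_{L^{2N/(N-1)}(\nu)}\le C(\|f\|+\|\nabla f\|)$. If $f$ has mean zero, then $\|f\|\le C\|\nabla f\|$ and $\lambda\|f\|^2\le\|\nabla f\|^2$.
\item[ii)] $\|\nabla f\|_\infty\le C(s^{-1}\|f\|_\infty+s\|\Delta_Xf\|_\infty)$ for $0<s\le1$.
\item[iii)] If $b\in{\mathbb R}$, $c\ge0$ and $k$ has mean zero, then $(\Delta_\nu+bV-c)f=k$ has a unique solution of mean zero, and $\|f\|_\infty+\|\nabla f\|\le C\|k\|_\infty$.
\item[iv)] If $\frac12\le\Psi\le2$, $|\dv X|\le1$ and $\Delta f+Xf\ge\dv\xi+k$, then $\sup f\le C(\|f\|+\|\xi\|_\infty+\|k\|_\infty)$.
\end{itemize}
\end{lemma}

\subsection{Divergence equations}\label{s22}

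The first lemma is a form of the identity used in \cite{DL,CD}.

\begin{lemma}\label{LB}
Solutions of \eqref{QE} obey
\begin{align}
\dv_\omega\tau&=2\tau(V)+dA,\label{B}\\
\dv_\omega\left(\tau(K)\right)&=G+K\zeta+KA.\label{BK}
\end{align}
\end{lemma}

\begin{proof}
Put $H=\hess\ell+p\otimes p$ and $B=u^{-2}S-V\otimes V$. Substituting $Y=V-p$ gives $\sigma-Y\otimes Y=B-H$. The contracted Bianchi identity and the Ricci identity then give
\[
\dv B-\tfrac12d\tr B=\dv H-\tfrac12d\tr H=\tfrac12d\Delta\ell+(\Delta\ell)p+\ric(p).
\]
Insert $\ric(p)=\lambda p-mB(p)+\frac m2d|p|^2+m|p|^2p$ and multiply by $u^2$. The result is
\[
\dv_\omega S-\nabla_KV-\tfrac12u^2d\tr B=\tfrac12d\left(\mathcal L\ell+\lambda u^2\right).
\]
Equation \eqref{B} now follows from
\begin{gather*}
\nabla_KV=2\tau(V)-\tfrac12d\zeta-\zeta p,\qquad u^2\tr B=(2-m)\phi-\zeta,\\
\dv_\omega(\phi g)=d\phi-(2-m)\phi p .
\end{gather*}
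Contracting \eqref{B} with $K$ gives \eqref{BK}.
\end{proof}

Integrating \eqref{BK} against $\omega$ proves Proposition \ref{P1}.

\begin{lemma}\label{LM}
Let $w:=u^2(\theta-m|Y|^2-\lambda)$. Then $w=-2A-(m+2)\zeta$, and
\begin{align}
\dv_\omega(u^4F)&=2u^2\left[dA+(m+2)\tau(V)+wV\right],\label{Max}\\
\mathcal LA+mKA&=-(m+2)G,\label{Aeq}\\
\mathcal L\zeta-(m+4)K\zeta-2w\zeta&=\tfrac12u^4|F|^2+2G+4KA.\label{Zeq}
\end{align}
\end{lemma}

\begin{proof}
The formula for $w$ follows from $\theta=-mV\ell-\Delta\ell$ and $Y=V-p$. We have
\[
\dv\sigma=\tfrac12\dv F+d\theta+\ric(Y),\qquad 2\sigma(Y)=\iota_YF+d|Y|^2,
\]
and $\nabla_YY=\iota_YF+\frac12d|Y|^2$. With $W=u^{-2}w$, the contracted Bianchi identity therefore becomes
\[
\dv F-(m+2)\iota_YF+dW-2WY=0 ;
\]
compare \cite[Lemma 2.1]{BGKW} and \cite{dCC,Wang}. Multiplying by $u^4$ gives
\[
\dv_\omega(u^4F)=u^2\left[(m+2)\iota_KF-dw+2wV\right].
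\]
Cartan's formula gives $\iota_KF=2\tau(V)-d\zeta$, and \eqref{Max} follows.

The left-hand side of \eqref{Max} is $\omega$-divergence-free. Applying $\dv_\omega$ and using \eqref{BK} gives \eqref{Aeq}. For \eqref{Zeq}, contract \eqref{Max} with $V$ and use \eqref{BK} together with
\[
V\cdot\dv_\omega(u^4F)=-\dv_\omega(u^2\iota_KF)-\tfrac12u^4|F|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{LW}
For every smooth function $\psi$, with $q=\nabla\psi$, we have
\begin{align}
\langle\tau,\hess\psi+2p\odot q-4\psi V\otimes V\rangle&=2\int\psi G\,d\omega+\langle A,\Delta_\nu\psi-2V\psi\rangle,\label{I}\\
\langle\tau,4\psi V\otimes V-2p\odot q\rangle&=\langle\phi,(\Delta_\nu+mV+2\lambda)\psi\rangle+2\langle A,V\psi\rangle,\label{II}\\
\langle A,\Delta_X\psi\rangle&=-(m+2)\int\psi G\,d\omega.\label{III}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{I}, contract \eqref{B} with $u^2q-2\psi K$ and integrate against $\omega$. Next apply $K$ to the definition of $A$. By \eqref{lie}, this gives
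\[
\mathcal L\phi-mK\phi+2\lambda u^2\phi=4\tau(V,K)+2KA+2\dv_\omega\left(u^2\tau(p)\right).
\]
Integrating this against $\psi\omega$ yields \eqref{II}. Integrating \eqref{Aeq} against $\psi\omega$ yields \eqref{III}.
\end{proof}

\subsection{The proofs}\label{s23}

Put
\[
\delta=\|\phi\|,\qquad a=\|V\|,\qquad h=(1-\Psi^{-1})/m,\qquad \vartheta=-\theta/\Psi .
\]
If $\delta=0$, then $S=0$ by \eqref{CDid}, and $\pounds_KY^\flat=2\tau(V)-d\phi=0$. So both theorems reduce to showing that $\delta=0$. The function $h$ has mean zero and obeys
\begin{equation}\label{heq}
dh=\Psi^{-1}p,\qquad Vh=u^{-m-2}\phi,\qquad (\Delta_\nu+mV)h=\vartheta .
\end{equation}

\begin{lemma}\label{LS}
Let $0<m<2$, $D=1$, $\lambda\ge-L$ and $|\theta|\le\epsilon$, where $\epsilon$ is small in terms of $n,m,L$. Then
\begin{gather}
|u-1|+|h|+|\vartheta|+\|p\|\le C\epsilon,\label{e1}\\
\|S\|^2=(2-m+O(\epsilon))\delta^2,\quad \int|G|\,d\omega\le C\delta^2,\quad \|\nabla A\|^2\le C(\osc A)\delta^2,\label{e2}\\
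|V|\le C(1+a),\qquad \left\||V|^2-a^2\right\|\le C\epsilon(1+a^2).\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{heq} and Lemma \ref{LA}(iii), $\|h\|_\infty+\|\nabla h\|\le C\epsilon(1+m\|h\|_\infty)$. This gives \eqref{e1}. The first two parts of \eqref{e2} then follow from \eqref{CDid}. The third is \eqref{III} with $\psi=A-\min A$.

Let $Q=\sup|Y|$. We have $\Delta_X\Psi=-2X\Psi-m\theta\Psi$. Apply Lemma \ref{LA}(ii) to $\Psi-1$, with $s$ a small multiple of $(1+Q)^{-1}$. This gives $|p|\le C\epsilon(1+Q)$.

In terms of $f=2|Y|^2+\theta-\lambda$, equation (2.24) of \cite{BGKW} states that
\[
\Delta f+Xf=2(m+2)\left(|\sigma|^2+\dv(\theta Y)-\theta^2\right)+2\theta f .
\]
Lemma \ref{LA}(iv) gives $Q^2\le C(1+Q\|Y\|+\epsilon Q^2)$. Since $\|Y\|^2=a^2+\|p\|^2$, it follows that $Q\le C(1+a)$. This proves the first part of \eqref{e3}.

The two expressions for $w$ now give, pointwise,
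\begin{equation}\label{Aapprox}
2A=\lambda-2|V|^2+O\left(\epsilon(1+a^2)\right).
\end{equation}
Also $\delta\le C(1+a)\|p\|\le C\epsilon(1+a)$, so $\|\nabla A\|\le C\epsilon(1+a^2)$ by \eqref{e2}. The Poincar\'e inequality for $A$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Scale so that $D=1$. Suppose that $|\theta|\le\epsilon$ and $\delta>0$.

\smallskip
\emph{Step 1: The test function.} Define
\[
t=\begin{cases}0&\text{if }\lambda\le0,\\ \lambda/(2a^2)&\text{if }0<4\lambda\le a^2,\\ 1&\text{if }a^2<4\lambda,\end{cases}
\qquad c=4ta^2-2(1-t)\lambda .
\]
In the three cases $c$ equals $2|\lambda|$, $2t\lambda$ and $4a^2$ respectively. Hence $0\le c\le C$ and $t(1+a^2)\le C$.

Let $\beta=t(|V|^2-a^2)$ and $\gamma=\epsilon^{1/N}$. By \eqref{e3},
\[
t|V|+t|V|^2+|\beta|\le C,\qquad \|\beta\|\le C\epsilon .
\]
So $\|\beta\|_{L^{2N}(\nu)}\le C\gamma$, and the H\"older and Sobolev inequalities give
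\begin{equation}\label{beta}
\|\beta f\|\le C\gamma\left(\|f\|+\|\nabla f\|\right).
\end{equation}

Let $\psi$ be the solution of mean zero of
\[
\mathcal P\psi=Vh,\qquad \mathcal P:=(2-t)\Delta_\nu+(1-t)mV-c .
\]
Then $\|\mathcal P\psi\|=(1+O(\epsilon))\delta$. By \eqref{heq} we have $\mathcal P(m\psi+h)=(2-t)\vartheta-ch$, so Lemma \ref{LA}(iii) gives
\begin{equation}\label{psisup}
|\psi|\le C\epsilon .
\end{equation}

\smallskip
\emph{Step 2: Integral estimates.} Write $q=\nabla\psi$ and $E=\|\Delta_\nu\psi\|+\|V\psi\|$. The Poincar\'e inequality gives $\|\psi\|+\|q\|\le C\|\Delta_\nu\psi\|$. Integrating \eqref{boch} gives
\begin{equation}\label{intboch}
\|\hess\psi\|^2+m\|Y\psi\|^2=\langle\Delta_\nu\psi,\Delta_X\psi\rangle-\lambda\|q\|^2\le CE^2 .
\end{equation}
If we first multiply \eqref{boch} by $h^2$ and use \eqref{heq}, we obtain instead
\[
\begin{split}
\int|q|^2\left(|\nabla h|^2+h\vartheta\right)d\nu={}&\int h^2\left(|\hess\psi|^2+\lambda|q|^2+m(Y\psi)^2-\Delta_\nu\psi\,\Delta_X\psi\right)d\nu\\
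&-2\int h\,(q\cdot\nabla h)\,\Delta_X\psi\,d\nu .
\end{split}
\]
Moreover,
\[
\int|q|^4d\nu=-\int\psi\left(|q|^2\Delta_\nu\psi+2\hess\psi(q,q)\right)d\nu .
\]
By \eqref{e1}, \eqref{psisup} and the Cauchy--Schwarz inequality, these two identities imply
\begin{equation}\label{hardy}
\big\||p|\,|q|\big\|+\big\||q|^2\big\|\le C\epsilon E .
\end{equation}

Let $\sigma_V=\frac12\pounds_Vg=u^{-2}S-2V\odot p$. Since $\dv_\nu V=0$,
\begin{equation}\label{cross}
|\langle\Delta_\nu\psi,V\psi\rangle|=\left|\int\sigma_V(q,q)\,d\nu\right|\le C\epsilon E(\delta+E).
\end{equation}
Therefore
\begin{equation}\label{Pnorm}
\|\mathcal P\psi\|^2=\|((2-t)\Delta_\nu-c)\psi\|^2+(1-t)^2m^2\|V\psi\|^2+O(\epsilon E(\delta+E)).
\end{equation}
If $t\le\frac18$, this gives $E\le C\delta$. If $t=1$, the same bound holds because $|V|\le C$ and $\|\Delta_\nu\psi\|\le\|\mathcal P\psi\|$.

\smallskip
\emph{Step 3: The pairing.} Define
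\[
\Xi=\hess\psi+2t\,p\odot q-4t\psi\,V\otimes V .
\]
Add $(1-t)$ times \eqref{II} to \eqref{I}, and use $S=\tau+\phi g$. We obtain
\begin{equation}\label{pair}
\begin{split}
\langle S,\Xi\rangle={}&\langle\phi,\mathcal P\psi+(2t-m)p\cdot q-4\beta\psi\rangle\\
&+2\int\psi G\,d\omega+\langle A,\Delta_X\psi+(m-2t)V\psi\rangle .
\end{split}
\end{equation}
To control the last term, note that the equations for $\psi$ and $h$ give
\[
(3-2t)mV\psi=-\Delta_X\left((2-t)\psi+\frac h{2m}\right)+c\psi+\frac\vartheta{2m}.
\]
The function $c\psi+\vartheta/(2m)$ has mean zero and is $O(\epsilon)$. By Lemma \ref{LA}(iii), it follows that $\Delta_X\psi+(m-2t)V\psi=\Delta_X\chi$ for some $\chi$ with $|\chi|\le C\epsilon$. Then \eqref{III} and \eqref{e2} show that the second line of \eqref{pair} is $O(\epsilon\delta^2)$. Using \eqref{beta} and \eqref{hardy} in the first line, we conclude that
\begin{equation}\label{pair2}
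\langle S,\Xi\rangle=(1+O(\gamma))\delta^2 .
\end{equation}

\smallskip
\emph{Step 4: The norm of $\Xi$.} Integrating by parts and using $\nabla_VV=2\sigma_V(V)-\frac12\nabla|V|^2$, we find
\[
\begin{split}
t\langle\hess\psi,\psi V\otimes V\rangle={}&-t\|V\psi\|^2-2t\int\psi\,\sigma_V(V,q)\,d\nu\\
&-\frac12\int\beta\left(\psi\Delta_\nu\psi+|q|^2\right)d\nu .
\end{split}
\]
The first integral term is at most $C(\|\psi\|_\infty\|S\|\,\|q\|+\|\psi\|\,\||p||q|\|)=O(\epsilon\delta^2)$ in absolute value. The second is $O(\gamma\delta^2)$, by \eqref{beta} applied to $\psi$ and $|q|$. Together with \eqref{intboch}--\eqref{cross} and $Y\psi=V\psi-p\cdot q$, this gives
\[
\|\Xi\|^2=\|\Delta_\nu\psi\|^2-\lambda\|q\|^2+(8t-m)\|V\psi\|^2+16t^2a^4\|\psi\|^2+O(\gamma\delta^2).
\]
We compare this with \eqref{Pnorm}, omitting errors of size $O(\gamma\delta^2)$.

If $\lambda\le0$, then $\|\Xi\|^2\le\frac14\|(2\Delta_\nu+2\lambda)\psi\|^2\le\frac14\delta^2$.

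If $t=1$, then $\|V\psi\|^2\le a^2\|q\|^2+\int\beta|q|^2d\nu$. Hence $\|\Xi\|^2\le\|(\Delta_\nu-4a^2)\psi\|^2=\delta^2$.

If $0<t\le\frac18$, then $8t\le1<m$ and $16t^2a^4=4\lambda^2$. Every nonzero eigenvalue $\Lambda$ of $-\Delta_\nu$ obeys $\Lambda\ge\lambda$, and so
\[
\Lambda(\Lambda-\lambda)+4\lambda^2\le(\Lambda+\lambda)^2\le\left((2-t)\Lambda+2t\lambda\right)^2 .
\]
Expanding $\psi$ in eigenfunctions gives $\|\Xi\|^2\le\delta^2$ again.

By \eqref{pair2} and the Cauchy--Schwarz inequality, $\|S\|^2\ge(4-C\gamma)\delta^2$ if $\lambda\le0$, and $\|S\|^2\ge(1-C\gamma)\delta^2$ if $\lambda>0$ and $m>1$. For small $\epsilon$, each of these contradicts \eqref{e2}.
\end{proof}

\begin{lemma}\label{LR}
If $m>0$, $D=1$ and $|\sec|\le L$, then $\lambda$, $Y$, and all covariant derivatives of $Y$ and of the curvature are bounded in terms of $n$, $m$, $L$ and the order of differentiation.
\end{lemma}

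\begin{proof}
Along a unit speed geodesic, the tangential component $y$ of $Y$ obeys $y'\ge y^2-((n-1)L-\lambda)/m$. Since $y$ cannot blow up, $m|Y|^2\le(n-1)L-\lambda$. The integrated trace of \eqref{QE} is $\int R\,d\mu=n\lambda+m\int|Y|^2d\mu$, so $\lambda$ is also bounded below.

Now pull back by the exponential map to a ball of fixed radius. There we have harmonic coordinates of fixed size, with $W^{2,r}$ bounds on $g$ for all $r<\infty$ \cite[Chapter 10]{Petersen}. In these coordinates \eqref{QE} is elliptic for $g$. By \cite[Lemma 2.1]{BGKW}, $\Delta Y$ is a polynomial in $Y$ and $\nabla Y$ of degree one in $\nabla Y$. Interior elliptic estimates, applied to the two equations in turn, give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that there is a sequence of solutions with $D=1$, $|\sec|\le L$, $\lambda>0$, $\sup|\theta|\to0$ and $\delta>0$. We suppress the index, pass to subsequences freely, and use $\lambda$ and $a$ also for their limits. We write $\approx$ when a difference tends to zero. Call a sequence of tensors \emph{tame} if each of its derivatives is uniformly bounded.

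\smallskip
\emph{Step 1: Limiting identities.} By Lemma \ref{LR} and elliptic estimates, $Y$ and $\Psi$ are tame. A tame sequence that tends to zero in $L^2$ does so in every $C^k$, by the Bishop--Gromov inequality and interpolation. By Lemma \ref{LS} and \eqref{Aapprox}, we conclude that $u-1$, $S$, $|V|^2-a^2$ and $\nabla A$ tend to zero in every $C^k$. In particular $\delta\to0$, and \eqref{e2} gives $\|\nabla A\|=o(\delta)$.

Put $f=\phi/\delta$, $\hat S=S/\delta$ and $\hat\tau=\tau/\delta$. Then $\|f\|=1$ and $\|\hat S\|^2\to2-m$. For tame $\psi$, equations \eqref{I}, \eqref{II} and \eqref{BK} give
\begin{gather}
\langle\hat\tau,\hess\psi\rangle\approx4\langle\hat\tau,\psi V\otimes V\rangle\approx\langle f,(\Delta+mV+2\lambda)\psi\rangle,\label{la}\\
\langle\hat\tau,V\odot\nabla\psi\rangle\approx-2\langle\hat\tau,\psi V\otimes V\rangle.\label{lb}
\end{gather}
Taking $\psi=\phi$ in \eqref{II} gives $\|\nabla f\|\le C$.

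We may assume that each eigenvalue of $-\Delta_\nu$ converges in $[0,\infty]$. By the Sobolev inequality, only finitely many eigenvalues have limit below any given number, and their normalized eigenfunctions are tame. For a finite limit $\Lambda$, let $f_\Lambda$ be the projection of $f$ onto the corresponding eigenfunctions, and let $b_\Lambda=\lim\|f_\Lambda\|^2$. The bound on $\nabla f$ gives $\sum b_\Lambda=1$. Also $b_0=0$, since $\int\phi\,d\omega=0$. Nonzero limits obey $\Lambda\ge\lambda$.

Say that a tame $\psi$ has \emph{type} $\Lambda$ if $(\Delta_\nu+\Lambda)\psi\to0$ in every $C^k$. Then $V\psi$ has the same type, because $\pounds_Vg\to0$ and $p\to0$. Sequences of different types are asymptotically orthogonal, and $\langle f,\psi\rangle\approx\langle f_\Lambda,\psi\rangle$ for $\psi$ of type $\Lambda$. The operator $V$ is skew-adjoint. Thus if $\psi$ is a finite sum of terms $\psi_\Lambda$ of distinct types, \eqref{intboch} gives
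\begin{equation}\label{lh}
\|\hess\psi\|^2\le\sum\Lambda(\Lambda-\lambda)\|\psi_\Lambda\|^2+o(1).
\end{equation}

\smallskip
\emph{Step 2: High modes.} Let $J$ be a finite set of positive limits $\Lambda\ge2\lambda$, and put $\chi=-\sum_Jf_\Lambda/(\Lambda-\lambda)$. By \eqref{la},
\[
\langle\hat S,\hess\chi\rangle\approx\langle f,(2\Delta+mV+2\lambda)\chi\rangle\approx2\sum_Jb_\Lambda .
\]
By \eqref{lh}, $\|\hess\chi\|^2\le2\sum_Jb_\Lambda+o(1)$. Hence
\begin{equation}\label{high}
2\langle\hat S,\hess\chi\rangle-\|\hess\chi\|^2\ge2\sum_Jb_\Lambda-o(1).
\end{equation}

\smallskip
\emph{Step 3: Low modes.} Let $I$ be the finite set of positive limits $\Lambda<2\lambda$. If $a=0$, then \eqref{la} with $\psi=f_\Lambda$ shows that $b_\Lambda=0$ for $\Lambda\in I$. Exhausting the other limits in \eqref{high} then gives $2-m\ge2$, a contradiction. So $a>0$, and we rescale all the metrics by one constant to make $a=1$.

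Put $\psi_0=\sum_If_\Lambda$. By \eqref{la}, $\langle\hat S,f_\Lambda V\otimes V\rangle\approx\left(1+\frac14(2\lambda-\Lambda)\right)b_\Lambda$, and therefore
\begin{equation}\label{low1}
2\langle\hat S,\psi_0V\otimes V\rangle-\|\psi_0V\otimes V\|^2\ge\sum_Ib_\Lambda-o(1).
\end{equation}

We need a second contribution of the same size. Put $\Phi=F/2$ and $U=\lambda+m$. Write $(\Phi Z)_i=\Phi_{ij}Z^j$ and $\Omega_{ij}=\Phi_{ik}\Phi_j{}^k$. We have $\nabla V\approx\Phi$, $\Phi V\approx0$ and $w\approx-U$. Equations \eqref{Max} and \eqref{Zeq}, together with $d\Phi=0$, give
\[
\dv\Phi\approx-UV,\qquad |\Phi|^2\approx U,\qquad (\dv\Omega)_j=(\dv\Phi)^k\Phi_{jk}+\tfrac14\nabla_j|\Phi|^2\approx0 .
\]

Let $\alpha=\tau(V)$ and $\xi=\tau(V,K)$. By \eqref{lie}, $K\zeta=2\xi$ and
\[
\tfrac12K(u^4|F|^2)=8u^4\left(\Phi^{ij}\nabla_i\alpha_j-\tau\cdot\Omega\right).
\]
Apply $K$ to \eqref{Zeq} and integrate against $\psi\omega$, with $\psi$ tame. After integration by parts, the terms containing $G$, $KA$ or $\tau(\nabla\zeta)$ are $o(\delta)$. What remains is
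\[
2\langle\xi,(\Delta+(m+4)V+2\lambda+4m+4)\psi\rangle=8\langle\alpha,\Phi\nabla\psi\rangle+8U\langle\xi,\psi\rangle-8\langle\tau,\psi\Omega\rangle+o(\delta).
\]
With $\hat\xi=\xi/\delta$, this reads
\begin{equation}\label{lc}
4\langle\hat\tau,\psi\Omega-V\odot\Phi\nabla\psi\rangle\approx\langle\hat\xi,(-\Delta-(m+4)V+2\lambda-4)\psi\rangle .
\end{equation}

Now define
\[
r_\psi=\nabla(V\psi)-(V^2\psi)V-\Phi\nabla\psi,\qquad \mathcal N\psi=\psi\,\Omega+V\odot r_\psi .
\]
Up to $o(1)$, the vector $r_\psi$ is the part of $(\hess\psi)(V)$ orthogonal to $V$, so $2|r_\psi|^2\le|\hess\psi|^2+o(1)$. Since $\Phi$ is skew, $|\Omega|^2\le\frac12|\Phi|^4$. Hence
\begin{equation}\label{Nnorm}
\|\mathcal N\psi\|^2\le\tfrac12U^2\|\psi\|^2+\tfrac14\|\hess\psi\|^2+o(1).
\end{equation}
For $\Lambda\in I$, equations \eqref{lc}, \eqref{lb} and \eqref{la} give
\[
\begin{split}
16\langle\hat\tau,\mathcal Nf_\Lambda\rangle&\approx\left\langle f_\Lambda,(2\lambda-\Lambda+mV)\left(\Lambda+2\lambda-4-(m+12)V-4V^2\right)f_\Lambda\right\rangle\\
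&\approx(2\lambda-\Lambda)(\Lambda+2\lambda-4)b_\Lambda+\left(4(2\lambda-\Lambda)+m(m+12)\right)\|Vf_\Lambda\|^2\\
&\ge-4(2\lambda-\Lambda)b_\Lambda .
\end{split}
\]
Since $\tr\mathcal N\psi\approx U\psi$, it follows that
\[
\langle\hat S,\mathcal Nf_\Lambda\rangle\ge c_\Lambda b_\Lambda-o(1),\qquad c_\Lambda:=m+\frac\lambda2+\frac\Lambda4 .
\]
For $\lambda\le\Lambda<2\lambda$ we have
\[
c_\Lambda^2-\frac{U^2}2-\frac{\Lambda(\Lambda-\lambda)}4=\frac{m(m+\Lambda)}2+\frac{(2\lambda-\Lambda)(3\Lambda-2\lambda)}{16}\ge0 .
\]
Put $\psi_1=\sum_If_\Lambda/c_\Lambda$. Then \eqref{Nnorm} and \eqref{lh} give $\|\mathcal N\psi_1\|^2\le\sum_Ib_\Lambda+o(1)$, and so
\begin{equation}\label{low2}
2\langle\hat S,\mathcal N\psi_1\rangle-\|\mathcal N\psi_1\|^2\ge\sum_Ib_\Lambda-o(1).
\end{equation}

\smallskip
\emph{Step 4: Orthogonality.} The three test tensors are asymptotically orthogonal. First, $(\mathcal N\psi_1)(V,V)\approx0$ pointwise. Second, $\langle\hess\chi,\psi_0V\otimes V\rangle\approx\langle V^2\chi,\psi_0\rangle\approx0$. Third, since $\dv\Omega\approx0$,
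\[
\langle\hess\chi,\mathcal N\psi_1\rangle\approx-\langle\Phi\nabla\chi,\Phi\nabla\psi_1\rangle+\langle r_\chi,r_{\psi_1}\rangle .
\]
The terms quadratic in $\Phi$ cancel. Using $\langle\nabla\chi',\Phi\nabla\psi'\rangle\approx U\langle\chi',V\psi'\rangle$ for tame $\chi'$ and $\psi'$, every other term reduces to inner products of sequences of different types, and so tends to zero.

Let $\Xi=\hess\chi+\psi_0V\otimes V+\mathcal N\psi_1$. Adding \eqref{high}, \eqref{low1} and \eqref{low2}, we obtain
\[
\|\hat S\|^2\ge2\langle\hat S,\Xi\rangle-\|\Xi\|^2\ge2\sum_{I\cup J}b_\Lambda-o(1).
\]
Passing to the limit and then enlarging $J$ gives $2-m\ge2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Near $(g_0,X_0)$, the diameter, the curvature and $\lambda$ are uniformly bounded, and $\sup|\dv X|$ is as small as we wish. One of the two theorems therefore applies.
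\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
If $X$ is not a gradient, the closure of the flow of $K$ is a torus of positive dimension preserving $g$ and $X$. It contains a circle, and then the simplicial volume vanishes \cite{Yano}. If $X$ is a gradient and $\lambda\le0$, then $X=0$ \cite{KK}; see also \cite{CD}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Let $D=1$. In our notation, \cite[Proposition 1.6]{BGKW} states that $\int(|\sigma|^2-\frac12\theta^2+\theta|Y|^2)\,d\mu=0$. Substituting $m|Y|^2=R-n\lambda+m\theta$ gives
\[
\int\left(|\sigma|^2+\tfrac12\theta^2\right)d\mu=-\frac1m\int(R-\min R)\,\theta\,d\mu .
\]
Hence $\|\theta\|_{L^2(\mu)}\le\frac2m\osc R$. By Lemma \ref{LR}, $\lambda$ and $\nabla\theta$ are uniformly bounded. The Bishop--Gromov inequality then shows that $\sup|\theta|$ is small, and one of the two theorems applies.
\end{proof}

\appendix
\section{Estimates independent of the drift}

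\begin{proof}[Proof of Lemma \ref{LA}]
Since $m>0$, equation \eqref{boch} implies the curvature-dimension inequality
\[
\tfrac12\Delta_X|\nabla f|^2-\nabla f\cdot\nabla\Delta_Xf\ge\lambda|\nabla f|^2+\tfrac1N(\Delta_Xf)^2 .
\]
Let $P_s=e^{s\Delta_X}$, which preserves $\nu$. We use three standard consequences of this inequality, none of which requires $X$ to be a gradient.
\begin{itemize}
\item The Myers bound $\lambda D^2\le\pi^2(N-1)$ holds \cite{Limoncu}.
\item By the maximum principle, $|\nabla P_sf|^2\le e^{-2\lambda s}P_s|\nabla f|^2$.
\item The Li--Yau Harnack inequality \cite{LY,Li} gives $P_sf(x)\le Cs^{-N}P_2f(y)$ for $f\ge0$, $x,y\in M$ and $0<s\le1$.
\end{itemize}

Integrating the Harnack inequality in $y$ gives $\|P_sf\|^2\le Cs^{-N}\|f\|_{L^1(\nu)}^2$. Integrating it in $x$, with $s=1$, gives $P_2f\ge C^{-1}\int f\,d\nu$ for $f\ge0$. Hence $\|P_2f\|\le(1-C^{-1})\|f\|$ when $f$ has mean zero. On the other hand,
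\[
\|f\|^2-\|P_sf\|^2=2\int_0^s\|\nabla P_rf\|^2dr\le2\|\nabla f\|^2\int_0^se^{-2\lambda r}dr .
\]
Taking $s=2$, and letting $s\to\infty$ when $\lambda>0$, gives the two Poincar\'e inequalities. For $0<s\le1$ we obtain
\[
\|f\|^2\le Cs\|\nabla f\|^2+Cs^{-N}\|f\|_{L^1(\nu)}^2 .
\]
This is a Nash inequality of dimension $2N$, which implies the stated Sobolev inequality \cite[Chapter 3]{SC}. This proves (i).

For $s\le1$ the gradient bound gives
\[
P_s(f^2)-(P_sf)^2=2\int_0^sP_r|\nabla P_{s-r}f|^2dr\ge C^{-1}s|\nabla P_sf|^2 ,
\]
so $\|\nabla P_sf\|_\infty\le Cs^{-1/2}\|f\|_\infty$. Applying this to $f=P_{s^2}f-\int_0^{s^2}P_r\Delta_Xf\,dr$ proves (ii).

In (iii), pairing the equation with $f$ gives $\|\nabla f\|^2+c\|f\|^2=-\langle k,f\rangle$. Existence, uniqueness and the bound $\|f\|+\|\nabla f\|\le C\|k\|$ follow from (i) and the Fredholm alternative.

The sup bounds in (iii) and (iv) follow from the Sobolev inequality by Moser iteration, as in \cite[Theorem 8.15]{GT}. Only the drift needs comment. The test functions have the form $\Theta'(f)$, so the drift contributes $b\int V(\Theta(f))\,d\nu=0$ in (iii), and $-\int\Theta(f)\dv X\,d\mu$ in (iv). Neither term involves the size of the drift. In (iii) the term containing $c$ has the favourable sign, and in (iv) the Sobolev inequality holds for $\mu$ because $\frac12\le\Psi\le2$.
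\end{proof}

\end{document}
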